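\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Adot}{{\mathcal{A}^\bullet}}
\newcommand{\Bdot}{{\mathcal{B}^\bullet}}
\newcommand{\Cdot}{{\mathcal{C}^\bullet}}
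\newcommand{\dbar}{\overline{\partial}}
\newcommand{\hP}[1]{h\mathcal{P}_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Morita invariance for homotopy perfect categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Block and Daenzer that an h-Morita equivalence of bornological curved dga's induces a quasi-equivalence of homotopy perfect categories. The only estimate in it is for one Neumann series.

As an application, we obtain the duality between a topologically trivial flat gerbe on a complex torus and a noncommutative dual torus without a Grauert type theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fourier-Mukai equivalence asserts two things: that an integral transform is invertible, and that it carries coherent objects to coherent objects. For complex manifolds the second assertion comes from Grauert's theorem. To treat gerbes and noncommutative spaces, Block \cite{Bl1}, \cite{Bl2} and Block and Daenzer \cite{BD} replace the manifold by a curved dga $\As$, the coherent complexes by a dg-category $\hP{\As}$ of h-nuclear modules, and the kernel by a twisted bimodule. The interesting bimodules are not finitely generated, which raises two questions:
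\begin{enumerate}
\item Does invertibility alone force a twisted bimodule to preserve h-nuclear modules?
\item If so, can this take the place of Grauert's theorem in the duality between gerbes and noncommutative tori?
\end{enumerate}

The first question is the subject of the main theorem of \cite{BD}. (We use the numbering of the arXiv version.)

\begin{thm}\label{T:intro}\textup{(\cite{BD} Theorem 5.10)} If $X$ is an h-Morita equivalence between bornological curved dga's $\As$ and $\Bs$, unital or not, then $X_*$ restricts to a dgb-quasi-equivalence $\hP{\As}\to\hP{\Bs}$.
\end{thm}

Our proof runs as follows. Let $Y$ be the inverse bimodule, let $E$ be h-nuclear, and put $F=X_*E$. The identity of $Y_*F\simeq E$ is homotopic to a map $t$ of finite rank. The composite
\[ X_*Y_*F\xrightarrow{\ X_*t\ }X_*Y_*F\longrightarrow F \]
is then both a homotopy equivalence and a nuclear map. An induction on the length of $F$ shows that $F$ is h-nuclear.

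The idea of proving Morita invariance through nuclear maps is Quillen's \cite{Q}, and \cite{BD} follows it too. There the nuclearity criterion is assembled from the Morita invariance of multiplicative convexity, a correction of nuclear chain maps to chain maps of finite rank, Quillen's construction of a dominating complex, and Ranicki's finiteness theorem \cite{R}. The recent proof for Banach algebras by Antweiler and Block \cite{AB} retains the correction, the dominating complex, and a splitting of homotopy idempotents. We replace all of this by one descending induction, of the kind familiar from proofs of direct image theorems such as Houzel's \cite{H}.

We also do without the intermediate Morita theorem for complexes (\cite{BD} Theorem 4.15). It is applied in \cite{BD} through a formula $U(X_*E)=U(E)\otimes U(X)$ for underlying complexes. That formula holds if elements of positive degree in $\As$ raise the form degree over $\Bs$, but it fails for the Poincar\'e bimodule. The argument above never uses it.

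This lets us answer the second question. The duality for tori was proved for formal deformations in \cite{BBP} and taken up for actual deformations in \cite{Bl2} and \cite{BD}. Antweiler and Block \cite{AB} fill gaps in \cite{Bl2} and prove a more general duality, for generalized complex tori. They obtain finiteness from a noncommutative Grauert theorem, which rests on parametrices and a nonlinear regularity theorem. For the tori of \cite{BD} we need only a Koszul complex, the polynomial Poincar\'e lemma, and three general facts about Fr\'echet spaces, one of which is the splitting theorem of Vogt and Wagner.

The paper is organized as follows.

Section \ref{S:defs} recalls the definitions. Sections \ref{S:nuclear} and \ref{S:proof} contain the entire proof of Theorem \ref{T:intro}. Section \ref{S:example} shows by an example that the functoriality required of an h-Morita equivalence cannot be relaxed to functoriality up to homotopy.

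Section \ref{S:torus} proves the quasi-equivalence for tori. The statement of that application in \cite{BD} needs two qualifications, which are explained in Remark \ref{R:qualifications}.

\section{Bornological curved dga's and their modules}\label{S:defs}

This section fixes the setting, which is that of \cite{BD}.

\subsection{Bornological algebra}

Vector spaces are real or complex and carry complete convex bornologies, and linear maps are bounded. Tensor products are completed, and $\otimes_A$ is the quotient by the closure of the balancing relations. Modules are right modules unless we say otherwise. \textbf{Complexes are bounded in degree.}

Completeness says that each bounded set lies in the unit ball of a boundedly included Banach space. This also applies to the space $\Lc_A(M,N)$ of module maps, whose bounded sets are the equibounded ones. Since $M\otimes N$ is an inductive limit of projective tensor products of Banach spaces, each element of $M\otimes_AN$ has the form
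\begin{equation}\label{E:series}
\sum\lambda_i\,m_i\otimes n_i,\qquad(\lambda_i)\in\ell^1,\quad\{m_i\},\{n_i\}\text{ bounded}.
\end{equation}

Write $A^+$ for $A$ if $A$ is unital, and for its unitalization otherwise. A module $M$ is \textbf{essential} if $M\otimes_AA=M$. An algebra $A$ is \textbf{quasi-unital} if it has approximate identities and the multiplications $A^+\otimes A\to A$ and $A\otimes A^+\to A$ have a left linear and a right linear section respectively. It is \textbf{multiplicatively convex} if each bounded set is absorbed by a bounded disc that is closed under multiplication. The last property passes to $A^+$: take the convex hull of such a disc and the scalars of modulus at most one.

\subsection{Modules and twisted bimodules}

A \textbf{curved dga} $\As=(\Adot,d,c)$ consists of a nonnegatively graded, quasi-unital, multiplicatively convex algebra $\Adot$, a derivation $d$ of degree one, and a multiplier $c$ of degree two, with $d^2=[c,\cdot\,]$ and $dc=0$. Put $\Ac=\Ac^0$. We use quasi-unitality only through the identity
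\begin{equation}\label{E:essential}
\Ac\otimes_\Ac\Adot=\Adot.
\end{equation}
To see it, let $j$ be the degree preserving part of the right linear section. If $\mu_n\in\Ac$ are the degree zero parts of an approximate identity for a homogeneous element $a$, then $j(a)=\lim j(\mu_n)a$ lies in $\Ac\otimes\Adot$. For $b\in\Ac$ the class of $j(ba)=j(b)a$ in $\Ac\otimes_\Ac\Adot$ is $b\otimes a$. So $j$ inverts multiplication.

\begin{defn}
An \textbf{$\As$-module} is a graded essential $\Ac$-module $E$, bounded in degree, together with an operator $d^E$ of degree one on the \textbf{total module} $\Ec=E\otimes_\Ac\Adot$ such that
\[ d^E(za)=(d^Ez)a+(-1)^{|z|}z\,da,\qquad (d^E)^2z=-zc. \]
Morphisms are the graded $\Adot$-linear maps of total modules, and their differential is the graded commutator with these operators.
\end{defn}

This gives a category $\Mod(\As)$ enriched in bornological complexes (a \textbf{dgb-category}), with the usual shifts and cones. We say that $E\otimes_\Ac\Ac^k$ has \textbf{form degree} $k$. Discarding all terms of positive form degree defines a dg-functor $U$, and $U(E)=(E,d_0)$ is the \textbf{underlying complex}.

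\begin{defn}
A complex over a unital algebra is \textbf{perfect} if it is homotopy equivalent to a complex of finitely generated projective modules. An $\As$-module $E$ is \textbf{h-nuclear} if $U(E)$ is perfect over $\Ac^+$. These modules form the \textbf{homotopy perfect category} $\hP{\As}$, a full subcategory of $\Mod(\As)$.
\end{defn}

As $U$ is a dg-functor, h-nuclearity is invariant under homotopy equivalence.

An \textbf{$(\As$-$\Bs)$-twisted bimodule} is a graded essential $\Bc$-module $X$, bounded in degree, with two further structures on $\Xc=X\otimes_\Bc\Bdot$. The first is a left action of $\Adot$ which commutes with $\Bdot$ and for which $\Ac$ preserves $X$. The second is an operator $d^X$ of degree one which obeys the Leibniz rule on both sides and satisfies $(d^X)^2x=c_\Ac x-xc_\Bc$. It defines a dgb-functor
\[ X_*:\Mod(\As)\longrightarrow\Mod(\Bs),\qquad X_*E=E\otimes_\Ac X,\qquad X_*\phi=\phi\otimes1. \]
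The total module of $X_*E$ is $E\otimes_\Ac\Xc=\Ec\otimes_\Adot\Xc$, with operator $d^E\otimes1+1\otimes d^X$.

\begin{defn}\label{D:hMorita}
$X$ is an \textbf{h-Morita equivalence} if there are a $(\Bs$-$\As)$-twisted bimodule $Y$ and, for all $E\in\Mod(\As)$ and $F\in\Mod(\Bs)$, homotopy equivalences
\[ \alpha_E:Y_*X_*E\longrightarrow E,\qquad\beta_F:X_*Y_*F\longrightarrow F \]
which are \textbf{functorial}, that is, commute with closed morphisms of degree zero. It is a \textbf{Morita equivalence} if these maps are isomorphisms.
\end{defn}

This is Definition 5.9 of \cite{BD}, where the word ``functorial'' is not spelled out. We ask no functoriality of the homotopy inverses or of the homotopies. Nor do we assume that $\alpha$ and $\beta$ come from maps of bimodules, as they do in the proof given there.

\section{Homotopy nuclear complexes}\label{S:nuclear}

In this section we show that a complex is perfect once its identity is homotopic to a nuclear map.

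\begin{defn}
A map $M\to N$ of modules over an algebra $R$ is \textbf{nuclear} if it has the form $m\mapsto\sum\lambda_in_i\phi_i(m)$, where $(\lambda_i)\in\ell^1$ and the sets $\{n_i\}\subset N$ and $\{\phi_i\}\subset\Lc_R(M,R)$ are bounded. It has \textbf{finite rank} if the sum can be taken finite.
\end{defn}

Both classes are closed under sums and under composition with module maps on either side. For the rest of the section $R$ is unital and multiplicatively convex. The first lemma goes back to Houzel \cite{H}.

\begin{lem}\label{L:Neumann}
If $k$ is a nuclear endomorphism of an $R$-module $M$, then $1-k=u-f$ with $u$ invertible and $f$ of finite rank.
\end{lem}
\begin{proof}
Write $k=\sum\lambda_im_i\phi_i$. Choose $r>0$ so that all finite products of the elements $\phi_i(m_j)/r$, including the empty product, form a bounded set $S$. Split the series as $k=f+e$, where $f$ is a finite sum and the coefficients of the tail $e$ satisfy $\delta:=\sum|\lambda_i|<1/r$. The maps $m\mapsto m_ia\phi_j(m)$ with $a\in S$ are equibounded, so they lie in the unit ball of a Banach space inside $\Lc_R(M,M)$. Expanding $e^n$ gives $\|e^n\|\leq\delta^nr^{n-1}$ in that space for $n\geq1$. Hence $1+\sum_{n\geq1}e^n$ converges and inverts $u=1-e$.
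\end{proof}

\begin{prop}\label{P:perfect}
Let $M$ be a complex of $R$-modules with $1-k=dh+hd$, where $k$ is nuclear. Then $M$ is perfect.
\end{prop}
\begin{proof}
Suppose $M$ lives in degrees $l,\dots,n$, and induct on $n-l$. On $M^n$ the lemma gives $u-f=dh$, that is,
\[ 1=dhu^{-1}+fu^{-1}. \]
The last term factors through some map $p:R^r\to M^n$. Therefore
\[ (d,p):M^{n-1}\oplus R^r\longrightarrow M^n \]
is split surjective. If $n=l$, this says that $M^n$ is finitely generated and projective.

If $n>l$, let $C$ be the cone of the chain map $p:R^r[-n]\to M$. Its last differential is $(d,p)$, so $C$ is the direct sum of a contractible complex and a complex $M'$ in degrees $l,\dots,n-1$. Extend $h$ by zero to $C$. Then $1-[d_C,h]$ differs from $k\oplus0$ by maps factoring through $R^r$, so it is nuclear. The summand $M'$ inherits the hypothesis, and by induction $M'$ and $C$ are perfect. So is $M$, being homotopy equivalent to the cone of $C[-1]\to R^r[-n]$.
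\end{proof}

\section{Invariance of the homotopy perfect category}\label{S:main}

We return to curved dga's. One lemma supplies the finite rank map $t$ of the introduction, and a second shows that $\beta$ turns it into a nuclear map.

\subsection{The main theorem}\label{S:proof}

\begin{lem}\label{L:lift}
If $E$ is an h-nuclear $\As$-module, then $1_E$ is homotopic to a finite rank endomorphism of the $\Adot$-module $\Ec$. If $U(E)$ is contractible, so is $E$.
\end{lem}
\begin{proof}
On $U(E)$ we have $1-[d_0,h]=f$, where $f$ has finite rank over $\Ac^+$ in the first case and is zero in the second. Extend $h$ and $f$ to $\Ec$ by tensoring with $\Adot$. Then $f$ has finite rank over $\Adot$, and
\[ 1-[d^E,h]=f+\nu,\qquad U(\nu)=0. \]
The map $\nu$ preserves total degree and raises form degree, so it lowers the degree in $E$. Thus $\nu^L=0$ for some $L$. Now $(f+\nu)^L$ is closed and homotopic to $1_E$, and every nonzero term in its expansion contains a factor $f$.
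\end{proof}

The next lemma is an Eilenberg-Watts argument. Since $\Bc$ is not a $\Bs$-module when $c\neq0$, we test on the freely generated curved modules used by Positselski \cite{P}.

\begin{lem}\label{L:counit}
Let $\beta_F:X_*Y_*F\to F$ be a functorial family of closed morphisms of degree zero. For each $F$ and each $w\in F\otimes_\Bc\Yc$, the map
\[ \Xc\longrightarrow\Fc,\qquad x\mapsto\beta_F(w\otimes x) \]
is nuclear over $\Bdot$.
\end{lem}
\begin{proof}
We may assume that $w\in F^p\otimes_\Bc\Yc$ for a single $p$. As $F^p$ is essential, \eqref{E:series} gives $w=\sum\lambda_im_i\otimes y_i$ with $\{m_i\}\subset F^p$ and $\{y_i\}\subset\Bc\otimes_\Bc\Yc$ bounded.

Let $G=g\Bc\oplus g'\Bc$, where $g$ and $g'$ are symbols of degrees $p$ and $p+1$. By \eqref{E:essential} it is essential, with total module $g\Bdot\oplus g'\Bdot$. Put
\[ d^G(gb)=g'b+(-1)^pg\,db,\qquad d^G(g'b)=-g\,cb-(-1)^pg'\,db. \]
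The identities $d^2=[c,\cdot\,]$ and $dc=0$ give $(d^G)^2z=-zc$, so $G$ is a $\Bs$-module. Write
\[ \beta_G(gy_i\otimes x)=g\,\psi_i(x)+g'\psi_i'(x). \]
The maps $\psi_i,\psi_i':\Xc\to\Bdot$ are $\Bdot$-linear and equibounded. For each $i$, the map $gb+g'b'\mapsto m_ib+(d^Fm_i)b'$ is a closed morphism $G\to F$ of degree zero. Functoriality with respect to these morphisms yields
\[ \beta_F(w\otimes x)=\sum\lambda_i\big(m_i\,\psi_i(x)+(d^Fm_i)\,\psi_i'(x)\big).\qedhere \]
\end{proof}

We can now prove Theorem \ref{T:intro}, with a supplement that is needed for tori.

\begin{thm}\label{T:main}
An h-Morita equivalence $X$ induces a dgb-quasi-equivalence $X_*:\hP{\As}\to\hP{\Bs}$. The same is true if the functorial closed degree zero morphisms $\alpha$ and $\beta$ are assumed to be homotopy equivalences only at h-nuclear modules and at their images under $X_*$ and $Y_*$.
\end{thm}
\begin{proof}
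Let $E$ be h-nuclear and put $F=X_*E$. Then $Y_*F$ is h-nuclear, since $\alpha_E$ is a homotopy equivalence. By Lemma \ref{L:lift} its identity is homotopic to a finite sum $t=\sum w_j\phi_j$. So $\beta_F$ is homotopic to
\[ \beta_F\circ X_*t:\ z\otimes x\longmapsto\sum_j\beta_F\big(w_j\otimes\phi_j(z)x\big), \]
which is nuclear by Lemma \ref{L:counit}. Composing with a homotopy inverse of $\beta_F$, we find that $1_F$ is homotopic to a nuclear map. Discarding terms of positive form degree shows the same for the identity of $U(F)$, now over $\Bc^+$. By Proposition \ref{P:perfect}, $F$ is h-nuclear.

By symmetry $Y_*$ also preserves h-nuclear modules, and $\alpha$ and $\beta$ make $X_*$ and $Y_*$ inverse equivalences between the homotopy categories of $\hP{\As}$ and $\hP{\Bs}$. Since $X_*$ commutes with shifts and $H^k\Hom(E,E')=H^0\Hom(E,E'[k])$, it is a quasi-isomorphism on all morphism complexes.
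\end{proof}

\subsection{A remark on functoriality}\label{S:example}

The theorem would be false if $\alpha$ and $\beta$ had to commute with morphisms only up to homotopy. The following example shows this and is not used elsewhere.

Take the quiver with vertices $n\geq0$ and arrows $n\rightleftarrows n+1$ of degree one. Let $\Bdot$ be its path algebra modulo all paths of length two except the loops $n\to n+1\to n$. Give it the fine bornology, put $d=0$, and let $-c$ be the sum of these loops. Let $\As=(\Bc^0,0,0)$. Both are curved dga's. An $\As$-module is a sequence of complexes $V_n$ in a common range of degrees. A $\Bs$-module is such a sequence $F_n$ with chain maps $x:F_n\to F_{n+1}$ and $y:F_{n+1}\to F_n$ and homotopies $yx\sim1$.

Let $(X_*V)_n=V_0\oplus\dots\oplus V_n$, with $x$ the inclusion and $y$ the projection. This functor is given by the twisted bimodule $X=X_*\Ac$. Let $Y$ be $\Bdot$ modulo the upward arrows, with $d^Y=0$. Then $(Y_*F)_n$ is the homotopy fiber of $y:F_n\to F_{n-1}$, where $F_{-1}=0$. The inclusion $\iota:V\to Y_*X_*V$ is a homotopy equivalence.

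A morphism $\phi:X_*V\to F$ has components $\phi_0,\phi_\uparrow,\phi_\downarrow,\phi_\circ$ along the vertices, upward arrows, downward arrows and loops. The surjective chain map
\[ \Hom(X_*V,F)\longrightarrow\Hom(V,Y_*F),\qquad\phi\mapsto Y_*\phi\circ\iota \]
restricts $\phi_0$ and $\phi_\downarrow$ to the summands $V_n\subset(X_*V)_n$. In its kernel, the subcomplex $\phi_0=\phi_\uparrow=0$ is, up to shift, the cone of the bijection $\phi_\downarrow\mapsto\phi_\downarrow x$. The quotient is likewise the cone of $\phi_0\mapsto x\phi_0-\phi_0x$, which is bijective by recursion on $n$. So the kernel is acyclic, and $X_*$ is left adjoint to $Y_*$ on homotopy categories, with invertible unit.

If $Y_*F$ is contractible, then so is each $F_n$ by induction, and so is $F$ by Lemma \ref{L:lift}. Applied to the cone of the counit, this shows that $X_*$ and $Y_*$ are inverse equivalences of homotopy categories. Yet $X_*$ sends the one-dimensional module at the vertex $0$ to a module which sits in a single degree and is not finitely generated. The first module is h-nuclear and the second is not.

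\section{T-duality for flat gerbes on a torus}\label{S:torus}

In this section we apply Theorem \ref{T:main} to the Poincar\'e bimodules, which in this setting are due to Block \cite{Bl2}. We compute the two composite functors, show that they are equivalent to the identity on a large enough class of modules, and finally pass to an arbitrary groupoid presentation of the torus.

Let $s$ be the space of rapidly decreasing sequences. Recall that $s\otimes s$, the smooth functions on a torus, and the Schwartz functions on a lattice or vector space are all isomorphic to $s$. We quote three facts about Fr\'echet spaces.
\begin{enumerate}
\item[(F1)] For the precompact bornology, which we always use, bounded linear maps are the continuous ones, and tensor products and quotients agree with the completed projective tensor products and topological quotients \cite{M}.
\item[(F2)] A short exact sequence of nuclear Fr\'echet spaces stays exact after tensoring with a Fr\'echet space \cite{Gr}.
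\item[(F3)] An exact sequence $0\to K\to W\to Q\to0$ of nuclear Fr\'echet spaces splits if $K$ is isomorphic to a quotient of $s$ and $Q$ to a closed subspace of $s$ \cite{VW}.
\end{enumerate}

\subsection{The Poincar\'e bimodules}

Let $T=V/\Lambda$ be a complex torus with $V=\Cb^n$. Let $B=\sum_{j,k}b_{jk}\,d\bar v_j\wedge d\bar v_k$, where the matrix $(b_{jk})$ is constant and antisymmetric. For $n$-tuples write $b(v,w)=\sum b_{jk}v_jw_k$ and $v\cdot w=\sum v_jw_j$, and put
\[ \sigma(v,w)=\exp2\pi i\big(b(\bar v,\bar w)+\overline{b(\bar v,\bar w)}\big). \]
With generators $\xi_j=d\bar v_j$ and $\zeta_j$ of degree one, the \textbf{gerbe} and the \textbf{noncommutative dual torus} are
\[ \As=\big(C^\infty(T)\otimes\wedge[\xi],\ \xi\cdot\dbar,\ 2\pi iB\big),\qquad\Bs=\big(\Sc(\Lambda)\otimes\wedge[\zeta],\ d,\ 0\big), \]
where $[\lambda][\mu]=\sigma(\lambda,\mu)[\lambda+\mu]$ and $d[\lambda]=2\pi i(\lambda\cdot\zeta)[\lambda]$.

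Fix an algebra norm on $\wedge[\zeta]$. The norms $\|a\|_k=\sum(1+|\lambda|)^k|a_\lambda|$ on $\Bdot$ satisfy
\[ \|a_1\cdots a_N\|_k\leq N^k\sum_i\|a_i\|_k\prod_{j\neq i}\|a_j\|_0. \]
So a bounded set on which $\|\cdot\|_0\leq1/2$ has bounded multiplicative closure, and $\Bdot$ is multiplicatively convex. Fourier series give the same for $\Adot$.

Write $\Sc=\Sc(V)$. Let $X=\Sc\otimes\wedge[\xi]$ and $Y=\Sc\otimes\wedge[\zeta]$, so that both total modules are $\Sc\otimes\wedge[\xi,\zeta]$. Functions on $T$ and the odd generators act by multiplication, and
\begin{gather*}
(x[\lambda])(v)=\sigma(v,\lambda)\,x(v-\lambda),\qquad([\lambda]y)(v)=\sigma(v,\lambda)\,y(v+\lambda),\\
d^X=\xi\cdot\dbar+\theta,\qquad d^Y=\xi\cdot\dbar-\theta,\qquad\theta=2\pi i\big(b(\bar v,\xi)+v\cdot\zeta\big).
\end{gather*}
The Leibniz rules follow from $\xi\cdot\dbar\log\sigma(v,\lambda)=-2\pi i\,b(\bar\lambda,\xi)$, and the curvature conditions from $(\xi\cdot\dbar)\theta=2\pi iB$. Thus $X$ is an $(\As$-$\Bs)$-twisted bimodule and $Y$ is a $(\Bs$-$\As)$-twisted bimodule.

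Fix $\rho\in C_c^\infty(V)$ with $\sum_\lambda\rho(v+\lambda)=1$. Below, $u$ is the variable of $\Sc$, a prime marks the odd generators of the algebra acting on the right, and Koszul signs are understood.

\begin{lem}\label{L:composites}
The total modules of $Y_*X_*E$ and $X_*Y_*F$, with their operators, are
\begin{align}
&\Ec\otimes\Sc\otimes\wedge[\zeta,\xi'],&&d^E+(\xi'-\xi)\cdot\dbar_u-2\pi i\,u\cdot\zeta-2\pi i\,b(\bar u,\xi+\xi'),\label{E:YX}\\
&\Fc\otimes\Sc\otimes\wedge[\xi,\zeta'],&&d^F+(\zeta'-\zeta)\cdot\dbar_u-2\pi i\,u\cdot\xi.\label{E:XY}
\end{align}
Taking the coefficient of $\zeta_1\cdots\zeta_n$ and setting $u=0$, $\xi'=\xi$ defines a functorial closed morphism $\alpha_E:Y_*X_*E\to E$ of degree $-n$. Exchanging $\xi$ and $\zeta$ defines $\beta_F:X_*Y_*F\to F$ in the same way.
\end{lem}
\begin{proof}
Identify $\Sc\otimes\Sc$ with $\Sc(V\times V)$ by $x\otimes y\mapsto g(v,u)=\sigma(u,v)x(v)y(v+u)$. Then $x[\lambda]\otimes[\lambda]^{-1}y$ corresponds to $g(v-\lambda,u)$. So summing over $\Lambda$-translates in $v$ identifies $\Sc\otimes_\Bc\Sc$ with $\Ac\otimes\Sc$, the inverse being multiplication by $\rho(v)$. On $x(v)y(v')$ the operator is
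\[ \xi\cdot\dbar_v+\xi'\cdot\dbar_{v'}+2\pi i\big(b(\bar v,\xi)-b(\bar v',\xi')+(v-v')\cdot\zeta\big). \]
Conjugation by $\sigma(v',v)$ adds $2\pi i\big(b(\bar v,\xi')-b(\bar v',\xi)\big)$. Substituting $v'=v+u$ and tensoring with $\Ec$ gives \eqref{E:YX}. A function $a\in\Ac$ acts on the right as $a(v+u)$, so $\alpha_E$ is right linear.

Restriction identifies $\Sc\otimes_\Ac\Sc$ with the Schwartz functions on $V\times_TV\cong\Lambda\times V$. Indeed it has a continuous linear section, and by Hadamard's lemma its kernel is generated by the functions $a(v)-a(v')$ with $a\in\Ac$. Hence
\[ y\otimes x\longmapsto\sum_\lambda[\lambda]\otimes([\lambda]^{-1}y)\,x \]
is a left $\Bc$-linear isomorphism onto $\Bc\otimes\Sc$. By the Leibniz rule it carries the operator to $d+\xi\cdot\dbar_v+2\pi i\,v\cdot(\zeta'-\zeta)$, the terms in $b$ cancelling. The Fourier transform $\hat g(u)=\int g(v)e^{2\pi i(v\cdot\bar u+\bar v\cdot u)}dv$ now gives \eqref{E:XY}. Setting $u=0$ amounts to integrating over $V$, so $\beta_F$ is right linear because $\int y\,(x[\mu])=\int([\mu]y)\,x$.

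Both maps are closed, since they annihilate every term of \eqref{E:YX} or \eqref{E:XY} but the first. Functoriality is clear from the formulas.
\end{proof}

From now on we replace $Y$ by its shift $Y[n]$, so that $\alpha$ and $\beta$ have degree zero.

\subsection{Tame modules}

\begin{defn}
An $\As$-module is \textbf{tame} if its underlying complex is homotopy equivalent to a complex of direct summands of $s\otimes\Ac$. Tame $\Bs$-modules are defined likewise.
\end{defn}

Every h-nuclear module is tame.

\begin{prop}\label{P:tame}
$X_*$ and $Y_*$ preserve tame modules, and $\alpha$ and $\beta$ are homotopy equivalences at tame modules.
\end{prop}
\begin{proof}
The map $x\mapsto\sum_\lambda\rho\,(x[\lambda]^{-1})\otimes[\lambda]$ is a $\Bc$-linear section of the action $\Sc\otimes\Bc\to\Sc$, so $\Sc$ is a summand of $s\otimes\Bc$. By Fourier transform, the case $\sigma=1$ shows that it is also a summand of $s\otimes\Ac$. The filtration by degree in $\xi$ exhibits $U(X_*E)$ as an iterated cone of shifts of $U(E)\otimes_\Ac\Sc$. Therefore $X_*$ preserves tame modules. For $Y_*$, filter by degree in $\zeta$.

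Let $E$ be tame. We claim that $U(\alpha_E)$ is a quasi-isomorphism. Let $K$ be the Koszul complex $(\Sc\otimes\wedge[\zeta],-2\pi i\,u\cdot\zeta)$, shifted to end in degree zero. Define $\tau:K\to\Cb[[\bar u]]$ by taking the antiholomorphic Taylor series at $0$ of the coefficient of $\zeta_1\cdots\zeta_n$. For $n=1$ the sequence
\[ 0\longrightarrow\Sc(\Cb)\xrightarrow{\ u\ }\Sc(\Cb)\longrightarrow\Cb[[\bar u]]\longrightarrow0 \]
is exact, by Borel's lemma and because a function flat at $0$ is divisible by $u$. By (F2), $\tau$ is a quasi-isomorphism for all $n$, and so is $M\otimes K\to M[[\bar u]]$ for each complex $M$ of Fr\'echet spaces. By homotopy invariance this also holds for $M=U(E)$. The complex $U(Y_*X_*E)$ is \eqref{E:YX} with $\xi'=0$. Filtering by degree in $\xi$, we see that $\tau$ induces a quasi-isomorphism from it to
\[ \big(\Ec[[\bar u]],\ d^E-\xi\cdot\dbar_u-2\pi i\,b(\bar u,\xi)\big). \]

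Give each $\xi_j$ and $\bar u_j$ weight one. The last complex is the product of its weight spaces, and its differential is $d_0-\xi\cdot\dbar_u$ plus terms that raise weight. By the polynomial Poincar\'e lemma, $d_0-\xi\cdot\dbar_u$ is acyclic in each positive weight. Solving weight by weight, we find that the subcomplex of positive weight is acyclic. The quotient by it is $U(E)$, and the resulting map $U(Y_*X_*E)\to U(E)$ is $U(\alpha_E)$. This proves the claim.

The cone of $U(\alpha_E)$ is thus homotopy equivalent to an acyclic complex $M$ of summands of $s\otimes\Ac\cong s$. Its last differential $M^{q-1}\to M^q$ is onto, and the kernel is a quotient of $M^{q-2}$. By (F3) it has a continuous linear section, and hence an $\Ac$-linear one, as $M^q$ is a summand of a free module. Splitting off $M^q$ and repeating shows that $M$ is contractible. By Lemma \ref{L:lift} the cone of $\alpha_E$ is contractible, so $\alpha_E$ is a homotopy equivalence.

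The same proof applies to $\beta_F$, because \eqref{E:XY} is \eqref{E:YX} with $b=0$ and with $\xi$ and $\zeta$ exchanged.
\end{proof}

\subsection{Duality}

A complex \'etale groupoid $\Gc$ that is Morita equivalent to $T$ has the form $P\times_TP\rightrightarrows P$ for a surjective local biholomorphism $P\to T$. A gerbe with flat $\dbar$-connection $(\sigma',\theta',B')$ on $\Gc$ has a \textbf{twisted Dolbeault dga} $\Cs=(\Cdot,\dbar+\theta',B')$. Here $\Cdot$ consists of the compactly supported $(0,\bullet)$-forms on $P\times_TP$, with the precompact bornology and the product
\[ (f*g)(p,r)=\sum_q\sigma'(p,q,r)\,f(p,q)\wedge g(q,r). \]
The gerbe is \textbf{cohomologous} to $(1,0,2\pi iB)$ if there are a nowhere vanishing smooth function $a$ on $P\times_TP$ and a $(0,1)$-form $\omega$ on $P$ with
\[ \sigma'=\frac{a(p,q)a(q,r)}{a(p,r)},\qquad\theta'=a^{-1}\dbar a+\omega(p)-\omega(q),\qquad B'=\dbar\omega+2\pi iB. \]

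\begin{thm}[T-duality]\label{T:duality}
If $(\sigma',\theta',B')$ is cohomologous to $(1,0,2\pi iB)$, then there are dgb-quasi-equivalences
\[ \hP{\Cs}\xrightarrow{\ Z_*\ }\hP{\As}\xrightarrow{\ X_*\ }\hP{\Bs}. \]
Here $Z$ is a Morita equivalence, and $X$ satisfies Definition \ref{D:hMorita} at all tame modules.
\end{thm}
\begin{proof}
The assertions about $X$ follow from Proposition \ref{P:tame} and Theorem \ref{T:main}.

For $Z$ we specialize the change of presentation in \cite{BD}. After multiplying forms by $a$ we may assume $a=1$. Let $\Zc$ and $\Zc'$ be the compactly supported $(0,\bullet)$-forms on $P$, with operators $\dbar+\omega$ and $\dbar-\omega$. The algebra $\Cdot$ acts by matrix multiplication on the left of $\Zc$ and on the right of $\Zc'$, and $\Adot$ acts on the other sides. The formulas for $\theta'$ and $B'$ are the Leibniz and curvature conditions. There are closed bimodule maps
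\[ \Zc\otimes_\Adot\Zc'\to\Cdot,\quad z\otimes z'\mapsto z(p)\wedge z'(q);\qquad\Zc'\otimes_\Cdot\Zc\to\Adot,\quad z'\otimes z\mapsto\langle z',z\rangle, \]
where $\langle z',z\rangle$ is the sum of $z'\wedge z$ over the fibers of $P\to T$. The first is an isomorphism by the restriction argument of Lemma \ref{L:composites}. As $T$ is compact, there is a $\chi\in C_c^\infty(P)$ with $\langle\chi,\chi\rangle=1$. Then $f\mapsto f\chi\otimes\chi$ inverts the second, because $\langle z',z\rangle\chi\otimes\chi=z'\otimes z\langle\chi,\chi\rangle$. These isomorphisms show that the degree zero parts $Z$ and $Z'$ are essential, with total modules $\Zc$ and $\Zc'$, and that $Z$ is a Morita equivalence.

To apply Theorem \ref{T:main} we must know that $\Cdot$ is quasi-unital and multiplicatively convex. Choose a locally finite family $\phi_i\in C_c^\infty(P)$ with $\sum\phi_i^2=1$, regarded as functions on the units of $\Gc$. The partial sums of $\sum\phi_i^2$ are an approximate identity, and the two sections are $f\mapsto\sum f\phi_i\otimes\phi_i$ and $f\mapsto\sum\phi_i\otimes\phi_if$. Multiplicative convexity is inherited from $\Adot$, because
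\[ (z_1\otimes z_1')\cdots(z_k\otimes z_k')=z_1\langle z_1',z_2\rangle\cdots\langle z_{k-1}',z_k\rangle\otimes z_k'.\qedhere \]
\end{proof}

\begin{rem}\label{R:qualifications}
Theorem \ref{T:duality} differs from the wording of Theorem 8.3 of \cite{BD} in two ways.

First, we take the existence of $B$ as a hypothesis. By partitions of unity and Hodge theory on $T$, it holds for a flat gerbe exactly when $\sigma'$ is a smooth coboundary, that is, when the gerbe is topologically trivial. Flatness alone is not enough: for $n=2$ every $(0,2)$-form is $\dbar$-closed, while $H^3(T;\Zb)\neq0$.

Second, we do not claim an h-Morita equivalence on all bornological modules, and the Poincar\'e bimodules do not give one. Take $B=0$ and $E=\Cb[[\bar v]]$, with $d^E=\xi\cdot\dbar$ and with functions acting through their antiholomorphic Taylor series at $0$. The ideal of functions vanishing near $0$ annihilates $E$. It annihilates no nonzero element of $E\otimes\Sc$, since a coefficient of lowest order in $\bar v$ would have to be supported on $\Lambda$. So there is no nonzero map $U(E)\to U(Y_*X_*E)$. A related reservation about large modules is expressed in \cite{AB}.
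\end{rem}

\end{document}
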